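\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{definition}[defin]{Definition}

\begin{document}

\title{Coloring spaces with a polytopal norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The chromatic number of a norm on $\RR^n$ is the smallest number of
  colors in a coloring of space without monochromatic pairs at
  distance one. Alon, Buci\'c, and Davies showed that it is at most
  $2n$ for a typical norm.

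  We prove that polytopes behave very differently: If the unit ball is
  a polytope, then the chromatic number is at least $\exp(c\sqrt{n})$,
  whatever the number and the position of the facets. The color
  classes are not assumed to be measurable.

  For norms which embed into $\ell_\infty^N$ with bounded distortion
  we obtain the lower bound $\exp(cn/\log^2 N)$. It holds for
  measurable colorings of all these norms, and for arbitrary colorings
  of the polytopal ones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $K \subseteq \RR^n$ be a convex body with $K = -K$ and let
$\|\cdot\|$ be the norm with unit ball $K$. The \emph{unit distance
  graph} of $K$ is the Cayley graph of the additive group $\RR^n$ with
respect to the boundary $\partial K$: Two points $x,y$ are adjacent
whenever $\|x-y\| = 1$. We denote its chromatic number by
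$\chi(K)$. For the Euclidean disk, finding $\chi(K)$ is the
Hadwiger--Nelson problem.

Two density parameters are closely related to $\chi(K)$. The
\emph{independence ratio} $\alpha(K)$ is the largest number $\alpha$
so that every finite set $X \subseteq \RR^n$ has an independent subset
with at least $\alpha |X|$ elements. The number $m_1(K)$ is the
supremum of the upper densities of Lebesgue measurable independent
sets. One has
\[
m_1(K) \leq \alpha(K) \leq \frac{1}{2}
\quad \text{and} \quad
\chi(K) \geq \frac{1}{\alpha(K)},
\]
see Larman and Rogers \cite{LarmanRogers}, and a coloring with
measurable color classes needs at least $1/m_1(K)$ colors.

\smallskip

The chromatic number is at most exponential in the dimension:
Kupavskii \cite{Kupavskii}, improving on F\"uredi and Kang
\cite{FurediKang}, showed that $\chi(K) \leq (4+o(1))^n$. By the
theorem of Frankl and Wilson \cite{FranklWilson} it is exponential for
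all norms which are invariant under permutations of the coordinates,
and for the Euclidean norm Davies \cite{Davies} proved the lower bound
$(2+o(1))^n$. On the other hand, Alon, Buci\'c, and Davies \cite{ABD},
building on work of Alon, Buci\'c, and Sauermann \cite{ABS}, recently
showed that $\chi(K) \leq 2n$ for a typical norm, that is, for all $K$
outside a set which is meagre for the Hausdorff metric. These results
leave the following questions open.

\subsection{Polytopes}

\textit{Can the chromatic number of a polytope be linear, or
  polynomial, in the dimension?}

The best lower bound for arbitrary polytopes which we know from the
literature is $\exp(c\sqrt{\log n})$. It comes from the equilateral
sets of Swanepoel and Villa \cite{SwanepoelVilla}. Our main result
says that the answer to the question is no.

\begin{theorem}
\label{thm:polytopes}
For every $n$-dimensional polytope $K \subseteq \RR^n$ with $K = -K$
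we have
\[
\chi(K) \geq \frac{1}{\alpha(K)} \geq \exp\left(10^{-7} \sqrt{n}\right).
\]
\end{theorem}

In particular, the norms with chromatic number at least
$\exp(10^{-7}\sqrt{n})$ are dense, although for large $n$ they form a
meagre set by \cite{ABD}. The theorem also applies to all
parallelohedra, and so to the Voronoi cell of every lattice. For these
polytopes Bachoc and Robins conjectured that $m_1(K) = 2^{-n}$, see
\cite{BBMP}.

The proof has two steps. In Section~\ref{sec:transfer} we pass from
arbitrary independent sets to measurable ones. For the Euclidean norm
such a passage was found by Davies \cite{Davies} when $n \geq 4$, by
OpenAI \cite{OpenAI} when $n = 2$, and by Koshelev, Kupavskii, and
Voronov \cite{KKV} when $n = 3$. As in \cite{OpenAI} we average over
translations and project onto the functions on which translations act
continuously. There, rotations are used to show that the rest can be
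discarded. For a polytope it cannot be discarded, because a set can
avoid a facet by being a nonmeasurable union of hyperplanes parallel
to it. We show instead that, at a typical point, the normals of the
facets which are avoided in this way span a space of dimension only
$O(\log (1/\alpha(K)))$. Then, in Section~\ref{sec:paths}, we use
optimal transport to find a pair at distance one on a facet whose
normal is far from this space.

We do not know whether $\chi(K)$ is exponential in $n$ for all
polytopes; Theorem~\ref{thm:polytopes} falls short of this. It would
be very interesting to decide it, already for parallelohedra.

\subsection{Norms close to a section of the cube}

\textit{Is there a condition on the Banach--Mazur distance alone,
  without any symmetry, which forces almost exponential growth?}

Frankl \cite{Frankl} found exponentially large equilateral sets in
subspaces of $\ell_\infty^N$ of fixed codimension. By \cite{ABD} a
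lower bound which comes from a finite graph can be destroyed by an
arbitrarily small perturbation of the norm. In
Section~\ref{sec:gaussian} we prove a bound which survives even large
perturbations.

\begin{theorem}
\label{thm:cube}
Let $K \subseteq \RR^n$ be a convex body with $K = -K$. Suppose that
$P \subseteq K \subseteq dP$, where $P = -P$ is a polytope with $N$
facets. Then,
\[
m_1(K) \leq \exp\left(-\frac{10^{-12}\, n}{d^4 \log^2 N}\right).
\]
If $K$ is a polytope, with any number of facets, then the same upper
bound holds for $\alpha(K)$ and for $1/\chi(K)$.
\end{theorem}

Together with the upper bound of \cite{Kupavskii} this shows that
$\log \chi(K) = n^{1-o(1)}$ for all polytopes $K$ for which
$d \log N = n^{o(1)}$. Table~\ref{table:summary} summarizes the
situation. We did not try to optimize the constants.

\begin{table}[h]
\begin{tabular}{lll}
\textit{unit ball} & \textit{chromatic number} & \\
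\hline
\\[-2ex]
typical & $\leq 2n$ & \cite{ABD} \\
arbitrary & $\leq (4+o(1))^n$ & \cite{Kupavskii} \\
Euclidean & $\geq (2+o(1))^n$ & \cite{Davies} \\
polytope & $\geq \exp(c\sqrt{n})$ & Thm.~\ref{thm:polytopes} \\
polytope between $P$ and $dP$ & $\geq \exp(cn/(d^4\log^2 N))$ & Thm.~\ref{thm:cube} \\[1ex]
\end{tabular}
\caption{Bounds for the chromatic number of $n$-dimensional norms.}
\label{table:summary}
\end{table}

\section{Background and first observations}
\label{sec:background}

We write $x \cdot y$ for the standard scalar product, $|x|$ for the
Euclidean norm, and $B$ for the Euclidean unit ball. The polar body of
$K$ is $K^\circ$, so that $\|z\| = \max_{u \in K^\circ} u \cdot z$. By
$G$ we denote a standard Gaussian vector in $\RR^n$ and by $\gamma$
its distribution. The parameters $\chi$, $\alpha$, and $m_1$ do not
change when one applies an invertible linear map to $K$.

\subsection{Contact points and caps}

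We say that $K$ is \emph{in good position} if $B \subseteq K$ and if
there are finitely many points $e_i \in \partial K \cap \partial B$
and weights $p_i \geq 0$ with $\sum_i p_i = 1$ so that
\begin{equation}
\label{eq:isotropy}
\sum_i p_i \, e_i \cdot M e_i \leq \frac{2}{n} \tr M
\quad \text{for every positive semidefinite matrix } M.
\end{equation}
We consider the points $e_i$ and the weights $p_i$ as part of the
position.

John's theorem, see \cite{Ball}, says: If $B$ is the ellipsoid of
largest volume in $K$, then there are points
$e_i \in \partial K \cap \partial B$ and numbers $c_i > 0$ with
$\sum_i c_i e_i e_i^{\sf T} = I$, and hence $\sum_i c_i = n$. So every
$K$ has a linear image in good position. The following refinement is
only needed for Theorem~\ref{thm:cube}.

\begin{lemma}
\label{lem:position}
Under the assumption of Theorem~\ref{thm:cube}, the body $K$ has a
linear image in good position whose norm satisfies
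$\EE\|G\| \leq 2d\sqrt{2\log N}$.
\end{lemma}

\begin{proof}
  We may assume that $B$ is the ellipsoid of largest volume in
  $P$. Let $\sum_j b_j f_j f_j^{\sf T} = I$ be the corresponding
  decomposition; note that $f_j \in P^\circ$. Let $TB$, with $T$
  positive definite, be the ellipsoid of largest volume in
  $K' = K \cap 2dB$. From $TB \subseteq dP$ we get $|Tf_j| \leq d$,
  and so $\tr T = \sum_j b_j f_j \cdot Tf_j \leq dn$. The eigenvalues
  of $T$ are at most $2d$, hence $\tr T^2 \leq 2d^2 n$.

  Let $\sum_i c_i e_i e_i^{\sf T} = I$ be John's decomposition for
  $T^{-1}K'$. Since $\sum_i c_i |Te_i|^2 = \tr T^2$, the indices with
  $|Te_i| = 2d$ have total weight at most $n/2$. For all other indices
  $e_i$ lies on the boundary of $T^{-1}K$. Keeping only these and
  normalizing their weights gives \eqref{eq:isotropy} for
  $T^{-1}K$. Finally, the norm of $G$ with respect to $T^{-1}K$ is at
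  most $\max_u u \cdot TG$, where $u$ runs through the $N$ vertices of
  $P^\circ \subseteq B$. This is a maximum of $N$ centered Gaussian
  variables with variance at most $4d^2$, so its mean is at most
  $2d\sqrt{2 \log N}$.
\end{proof}

From now on $K$ is in good position. Then $\|z\| \leq |z|$ and
$K^\circ \subseteq B$. A point $e \in \partial K \cap \partial B$ lies
in $K^\circ$ because a hyperplane which supports $K$ at $e$ also
supports $B$. For such a point we define the \emph{cap} and the
\emph{tube}
\[
\Sigma_e = \{z \in \partial K : \|z - e\| \leq 1/4\}, \quad
T_e = \{re + v : 0 \leq r \leq 2,\; \|v\| \leq 1/8\},
\]
as well as
\[
\mathcal{N}_e = \{u \in K^\circ : u \cdot e \geq 3/4\}
\quad \text{and} \quad
h_e(z) = \max_{u \in \mathcal{N}_e} u \cdot z.
\]
The function $h_e$ is convex and $1$-Lipschitz. It will replace the
norm inside the tube.

\begin{lemma}
\label{lem:cap}
Let $z = re + v$ with $0 \leq r \leq 2$ and $\|v\| \leq 1/8$. Then
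$|h_e(z) - r| \leq 1/8$. If $h_e(z) = 1$, then $z \in \Sigma_e$.
\end{lemma}

\begin{proof}
  We have
  $r - 1/8 \leq e \cdot z \leq h_e(z) \leq \|z\| \leq r + 1/8$. If
  $h_e(z) = 1$, then $|r - 1| \leq 1/8$ and so $\|z - e\| \leq
  1/4$. Choose $u \in K^\circ$ with $u \cdot z = \|z\| \geq 1$. Then
  $u \cdot e \geq 7/(8r) \geq 7/9$, so $u \in \mathcal{N}_e$ and
  $\|z\| = h_e(z) = 1$.
\end{proof}

\subsection{Avoiding systems}

Both theorems are proved through the following weakening of the notion
of a measurable independent set. It allows a different set for every
cap. Integrals over a torus are always taken with respect to the Haar
probability measure.

\begin{definition}
\label{def:system}
An \emph{avoiding system with parameter $L$} consists of a torus
$\TT = \RR^n/R\mathbb{Z}^n$, a smooth positive probability density
$\rho$ on $\TT$, and closed $R\mathbb{Z}^n$-periodic sets
$C_i \subseteq \RR^n$ such that:
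\begin{enumerate}
\item $\int_\TT \rho \log \rho \leq L$,
\item $\sum_i p_i \int_{\TT \setminus C_i} \rho \leq 6L/n$,
\item $(C_i - C_i) \cap \Sigma_{e_i} = \emptyset$ for every $i$.
\end{enumerate}
\end{definition}

Fix $a > 0$ with $K \subseteq [-a,a]^n$. We call an axis-parallel cube
\emph{large} if its side length $s$ satisfies
$(s+2a)^n \leq \frac{3}{2} s^n$.

\begin{lemma}
\label{lem:regularization}
Let $0 < \delta \leq 1$ and $L = \log(3/\delta)$. Let $Q$ be a large
cube and let $A_i \subseteq A \subseteq Q$ be measurable sets with
\[
\vol A \geq \frac{\delta}{2} \vol Q, \qquad
\sum_i p_i \vol(A \setminus A_i) < \frac{6L}{n} \vol A,
\]
and $\vol(A_i \cap (A_i - z)) = 0$ for all $z \in \Sigma_{e_i}$. Then
there is an avoiding system with parameter $L$.
\end{lemma}

\begin{proof}
  No two Lebesgue density points of $A_i$ differ by an element of
  $\Sigma_{e_i}$. Choose compact sets $A'_i \subseteq A_i$ consisting
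  of density points so that the strict inequality above still holds
  for them. The compact sets $A'_i - A'_i$ and $\Sigma_{e_i}$ are
  disjoint. So, with $R = s + 2a$ and $\tau > 0$ small, the sets
  $C_i = A'_i + \tau B + R\mathbb{Z}^n$ satisfy (3). The uniform
  probability density $\rho_0$ of $A \subseteq \TT$ has
  $\int_\TT \rho_0 \log \rho_0 = \log(R^n/\vol A) \leq L$. Let $\rho$
  be the convolution of $\rho_0$ with a centered Gaussian. Then (1)
  holds by convexity, and (2) holds if the variance is small enough.
\end{proof}

Taking for $A$ and for all $A_i$ the intersection of a measurable
independent set with a suitable large cube, we see:

\begin{lemma}
\label{lem:measurable}
There is an avoiding system with parameter $\log(3/m_1(K))$.
\end{lemma}

\subsection{Optimal transport}

For a positive definite matrix $D$ with eigenvalues
$\lambda_1, \ldots, \lambda_n$ we set
\[
\Phi(D) = \tr D - n - \log \det D = \sum_{k=1}^n \varphi(\lambda_k),
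\quad \text{where} \quad \varphi(\lambda) = \lambda - 1 - \log \lambda \geq 0.
\]
Elementary calculus gives
\begin{equation}
\label{eq:phi}
\begin{array}{rcll}
(\lambda-1)^2 & \leq & 4\varphi(\lambda) & \text{for } \lambda \leq 2,\\
\lambda - 1 & \leq & 4\varphi(\lambda) & \text{for } \lambda \geq 2,\\
1 + \lambda & \leq & 10\varphi(\lambda) & \text{for } \lambda \notin [1/2,2].
\end{array}
\end{equation}

We need the transport map of Brenier \cite{Brenier} on the torus and
in Gaussian space. In both cases its smoothness rests on Caffarelli's
regularity theory \cite{Caffarelli}. We write $S'$ for the Jacobian
matrix of a map $S$.

\begin{lemma}
\label{lem:torus}
Let $\rho$ be a smooth positive probability density on $\TT$. There is
a smooth diffeomorphism $S$ of $\RR^n$ so that $S - \mathrm{id}$ is
periodic, $S'$ is symmetric and positive definite, and $S$ maps the
Haar measure of $\TT$ to the measure with density $\rho$. It satisfies
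$\int_\TT \Phi(S') = \int_\TT \rho \log \rho$.
\end{lemma}

\begin{proof}
  The existence of $S$ is a theorem of Cordero-Erausquin
  \cite{CorderoTorus}. The formula follows from
  $\rho(S) \det S' = 1$ and $\int_\TT \tr S' = n$.
\end{proof}

If $\xi$ is a smooth vector field on $\RR^n$ with $\dive \xi \geq 0$
and $\EE |\xi(G)|^2 < \infty$, then
\begin{equation}
\label{eq:parts}
\EE \dive \xi(G) = \EE\, G \cdot \xi(G).
\end{equation}
To see this one integrates by parts against the dilates of a radially
decreasing cutoff function and applies monotone convergence. The
identity in the next lemma is the one behind the transport proof of
Talagrand's inequality, see \cite{Talagrand} and \cite{CorderoGauss}.

\begin{lemma}
\label{lem:gauss}
Let $\nu = f\gamma$ be a probability measure, where $f$ is smooth and
bounded between two positive constants. There is a unique smooth
diffeomorphism $S$ of $\RR^n$ which is the gradient of a convex
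function and maps $\gamma$ to $\nu$. It satisfies
$\EE \tr S'(G) < \infty$ and
\[
\EE \left[ \tfrac{1}{2} |S(G) - G|^2 + \Phi(S'(G)) \right] = \int \log f \, d\nu.
\]
\end{lemma}

\begin{proof}
  For existence and uniqueness see \cite{Brenier}, \cite{McCann}, and
  for smoothness see \cite{CorderoFigalli}. The change of variables
  formula gives
\[
\log f(S(w)) = \tfrac{1}{2}|S(w) - w|^2 + w \cdot S(w) - |w|^2 - \log \det S'(w).
\]
Now take expectations and apply \eqref{eq:parts} with $\xi = S$.
\end{proof}

\section{From arbitrary to measurable sets}
\label{sec:transfer}

In this section $K$ is a polytope. We denote its facets by
$F_j = \{z \in K : u_j \cdot z = 1\}$, where $u_j \in K^\circ$, and we
set $H_j = u_j^\perp$. We abbreviate $\alpha = \alpha(K)$; this number
is positive because $\chi(K)$ is finite. Our aim is to show that
Lemma~\ref{lem:measurable} holds with $\alpha$ in place of $m_1(K)$.

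\subsection{Setup}

We start with Furstenberg's correspondence principle
\cite{Furstenberg}. Let $\Omega \subseteq \{0,1\}^{\RR^n}$ be the
compact space of all independent sets, and let
$E = \{\omega \in \Omega : 0 \in \omega\}$. The abelian group $\RR^n$,
with the discrete topology, has a F{\o}lner net of finite sets
$X$. For each of them choose an independent set $Y \subseteq X$ with
$|Y| \geq \alpha|X|$, and consider the distribution of $Y - x$ where
$x$ is uniform in $X$. A weak-$*$ cluster point $\mu$ of these
distributions is a translation invariant probability measure on
$\Omega$. Since $E$ is open and closed, $\mu(E) \geq \alpha$.

On the real Hilbert space $L^2(\mu)$ we have the commuting orthogonal
operators $U_z f(\omega) = f(\omega - z)$, and
\begin{equation}
\label{eq:independent}
\langle U_z \one_E, \one_E \rangle = 0 \quad \text{for all } z \in \partial K.
\end{equation}
In general $U_z f$ does not depend continuously, or even measurably,
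on $z$. For a linear subspace $V \subseteq \RR^n$ let
\[
\mathcal{H}_V = \{f \in L^2(\mu) : z \mapsto U_z f \text{ is continuous on } V\},
\]
and let $\Pi_V$ be the orthogonal projection onto this closed
subspace. The space $\mathcal{H}_V$ is invariant under all $U_z$ with
$z \in \RR^n$, so $\Pi_V$ commutes with them. It contains the
constants and is closed under $f \mapsto |f|$. Hence it consists of
all square-integrable functions which are measurable for some
sub-$\sigma$-algebra, and $\Pi_V$ is a conditional expectation. In
particular, $\Pi_V$ preserves inequalities and means, and
$\Pi_V(gf) = g \Pi_V f$ for bounded $g \in \mathcal{H}_V$.

The first part of the next lemma goes back to de Leeuw and Glicksberg
\cite{deLeeuwGlicksberg}.

\begin{lemma}
\label{lem:projection}
Let $V, W \subseteq \RR^n$ be linear subspaces and let
$f \in L^2(\mu)$.
\begin{enumerate}
\item For every $\varepsilon > 0$ the function $\Pi_V f$ lies in the
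  closed convex hull $\mathcal{C}_\varepsilon$ of
  $\{U_z f : z \in V,\; |z| < \varepsilon\}$.
\item If $f \in \mathcal{H}_W$, then $\Pi_V f = \Pi_{V+W} f$.
\end{enumerate}
\end{lemma}

\begin{proof}
  Let $f_\varepsilon$ be the element of smallest norm in
  $\mathcal{C}_\varepsilon$, so that
\[
\|g - f_\varepsilon\|_2^2 \leq \|g\|_2^2 - \|f_\varepsilon\|_2^2
\quad \text{for all } g \in \mathcal{C}_\varepsilon.
\]
When $\varepsilon$ decreases to $0$, the norms $\|f_\varepsilon\|_2$
increase to a finite limit. So $f_\varepsilon$ converges to a function
$f_0$ which lies in every $\mathcal{C}_\varepsilon$. For $z \in V$
with $|z| < \varepsilon$ we have
$U_z f_\varepsilon \in \mathcal{C}_{2\varepsilon}$, and therefore
\[
\|U_z f_\varepsilon - f_{2\varepsilon}\|_2^2 \leq
\|f_\varepsilon\|_2^2 - \|f_{2\varepsilon}\|_2^2.
\]
The right hand side tends to $0$, which shows
$f_0 \in \mathcal{H}_V$. For $g \in \mathcal{H}_V$ the inner product
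$\langle U_z f, g \rangle = \langle f, U_{-z} g \rangle$ tends to
$\langle f, g \rangle$ when $z \to 0$ in $V$. Hence
$\langle f_0, g \rangle = \langle f, g \rangle$, and so
$f_0 = \Pi_V f$.

If $f \in \mathcal{H}_W$, then (1) shows that $\Pi_V f$ lies in
$\mathcal{H}_V \cap \mathcal{H}_W = \mathcal{H}_{V+W}$. This gives (2).
\end{proof}

\subsection{Independence of the facets}

We write $\Pi = \Pi_{\RR^n}$ and $q = \Pi \one_E$.

\begin{lemma}
\label{lem:facets}
There are functions $q_j \in \mathcal{H}_{\RR^n}$ with
$0 \leq q_j \leq 1$, one for every facet, such that:
\begin{enumerate}
\item $q_j + U_z q_j \leq 1$ for every $z$ in the relative interior of
  $F_j$,
\item $q \leq \prod_{j \in J} q_j$ whenever the vectors $u_j$, with
  $j \in J$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
  Let $g_j = \Pi_{H_j} \one_E \geq 0$, let $f_j \in \mathcal{H}_{H_j}$
  be the indicator function of $\{g_j > 0\}$, and define
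  $q_j = \Pi f_j$.

  Let $z$ be in the relative interior of $F_j$. Then
  $z + v \in \partial K$ for all small $v \in H_j$. So
  \eqref{eq:independent} and Lemma~\ref{lem:projection}~(1) give
  $\langle U_z g_j, \one_E \rangle = 0$. Since
  $U_z g_j \in \mathcal{H}_{H_j}$, we also have
  $\langle U_z g_j, g_j \rangle = 0$. Both functions are nonnegative,
  so $f_j + U_z f_j \leq 1$. Applying $\Pi$ proves (1).

  From
  $\langle \one_E, 1 - f_j \rangle = \langle g_j, 1 - f_j \rangle = 0$
  we get $\one_E \leq f_j$. So for (2) it suffices to show that
\[
\Pi \Big( \prod_{j \in J} f_j \Big) = \prod_{j \in J} q_j.
\]
By linear independence there is for every $k \in J$ a line $V_k$ which
is contained in $H_j$ for all $j \in J \setminus \{k\}$ but not in
$H_k$. For these $j$ both $f_j$ and $q_j$ lie in $\mathcal{H}_{V_k}$,
whereas $\Pi_{V_k} f_k = q_k$ by Lemma~\ref{lem:projection}~(2). Using
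$\Pi = \Pi \Pi_{V_k}$ we can therefore replace the factors $f_k$ on
the left hand side by $q_k$, one after the other. The resulting
product is fixed by $\Pi$.
\end{proof}

\begin{proposition}
\label{prop:transfer}
If $K$ is a polytope, then there is an avoiding system with parameter
$L = \log(3/\alpha(K))$.
\end{proposition}

\begin{proof}
  The maps $x \mapsto U_x q$ and $x \mapsto U_x q_j$ from $\RR^n$ to
  $L^2(\mu)$ are continuous. So they are represented by jointly
  measurable functions on $\RR^n \times \Omega$ with values in
  $[0,1]$. Fix a large cube $Q$ and for every $j$ a countable dense
  subset $Z_j$ of the relative interior of $F_j$. Recall that $q$ has
  mean at least $\alpha$. By Fubini's theorem we can fix a point of
  $\Omega$ so that the resulting measurable functions on $\RR^n$,
  which we denote by $q(x)$ and $q_j(x)$, satisfy
  $\int_Q q(x) \, dx \geq \alpha \vol Q$ and, for all $x$ outside a
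  null set,
\begin{equation}
\label{eq:sample}
q_j(x) + q_j(x+z) \leq 1 \;\; \text{for } z \in Z_j,
\qquad
q(x) \leq \prod_{j \in J} q_j(x)
\end{equation}
for all $j$ and all $J$ as in Lemma~\ref{lem:facets}.

Let $A$ be the set of points $x \in Q$ outside this null set with
$q(x) \geq \alpha/2$. Then $\vol A \geq \frac{\alpha}{2} \vol
Q$. Define
\[
A_i = \{x \in A : q_j(x) > 1/2 \text{ for all } j \text{ with } u_j \cdot e_i \geq 3/4\}.
\]
If $u_j \cdot e_i \geq 3/4$, then $\vol(A_i \cap (A_i - z))$ vanishes
for $z \in Z_j$ by \eqref{eq:sample}, and by continuity it vanishes
for all $z \in F_j$. These facets cover $\Sigma_{e_i}$, because for
$z \in \Sigma_{e_i} \cap F_j$ we have
$u_j \cdot e_i = 1 - u_j \cdot (z - e_i) \geq 3/4$.

For $x \in A$ let $W(x)$ be the span of those $u_j$ for which
$q_j(x) \leq 1/2$. Applying \eqref{eq:sample} to a basis of $W(x)$
chosen among them shows $\dim W(x) \leq \log_2(2/\alpha)$. If
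$x \notin A_i$, then the orthogonal projection of $e_i$ onto $W(x)$
has length at least $3/4$, since $|u_j| \leq 1$. So
\eqref{eq:isotropy}, applied to this projection, yields
\[
\sum_{i \,:\, x \notin A_i} p_i \leq \frac{16}{9} \cdot \frac{2}{n} \dim W(x)
\leq \frac{32}{9 \log 2} \cdot \frac{L}{n} \leq \frac{5.2 L}{n}.
\]
We integrate over $A$ and apply Lemma~\ref{lem:regularization} with
$\delta = \alpha$.
\end{proof}

\section{A lower bound for all polytopes}
\label{sec:paths}

When $L$ is small compared to $\sqrt{n}$, the map of
Lemma~\ref{lem:torus} sends some segment of direction $e_i$ to an
almost straight path which spends most of its time in $C_i$. We first
show that such a path contains a forbidden pair.

\begin{lemma}
\label{lem:path}
Let $e \in \partial K \cap \partial B$, let $C \subseteq \RR^n$ be
closed, and let $c \colon [0,3] \to \RR^n$ be a smooth path. Suppose
that
\[
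\beta(t) = |c'(t) - e| + \one_{\RR^n \setminus C}(c(t))
\quad \text{satisfies} \quad \int_0^3 \beta(t)\, dt < \frac{1}{48}.
\]
Then $C - C$ meets $\Sigma_e$.
\end{lemma}

\begin{proof}
  Extend $\beta$ by zero to $\RR$. Let $O$ be the union of all bounded
  open intervals $I$ with $\int_I \beta > |I|/8$, where $|I|$ is the
  length of $I$. Every finite family of intervals has a subfamily with
  the same union which covers no point more than twice. So the measure
  of $O$ satisfies $|O| \leq 16 \int \beta < 1/3$. If an interval $I$
  has an endpoint outside $O$, then $\int_I \beta \leq |I|/8$; in
  particular this holds for the connected components of $O$. If
  $t \in (0,3)$ and $c(t) \notin C$, then $\beta \geq 1$ near $t$, and
  so $t \in O$.

  Assume that $C - C$ does not meet $\Sigma_e$. Let
  $s \in (0,1) \setminus O$, so that $c(s) \in C$. For
  $s \leq t \leq s+2$ the point $c(t) - c(s)$ is at Euclidean distance
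  less than $1/48$ from $(t-s)e$. By Lemma~\ref{lem:cap} and by
  continuity there is $t(s) \in (s,s+2)$ with
\[
h_e(c(t(s)) - c(s)) = 1,
\]
and then $c(t(s)) - c(s) \in \Sigma_e$. Hence $c(t(s)) \notin C$, and
$t(s) \in O$.

Suppose that $s_1 < s_2$ lie in $(0,1) \setminus O$ and that
$t_1 = t(s_1)$ and $t_2 = t(s_2)$ lie in the same component $I$ of
$O$. Then $|c(t_1) - c(t_2)| \leq \frac{9}{8}|I|$, and
\[
u \cdot (c(s_2) - c(s_1)) \geq \left(\tfrac{3}{4} - \tfrac{1}{8}\right)(s_2 - s_1)
\quad \text{for all } u \in \mathcal{N}_e.
\]
Therefore,
\[
1 = h_e(c(t_1) - c(s_1)) \geq h_e(c(t_1) - c(s_2)) + \tfrac{5}{8}(s_2 - s_1)
\geq 1 - \tfrac{9}{8}|I| + \tfrac{5}{8}(s_2 - s_1).
\]
So the set of all $s$ with $t(s) \in I$ has diameter at most
$2|I|$. Summing over the components gives $1 - |O| \leq 2|O|$, which
contradicts $|O| < 1/3$.
\end{proof}

\begin{proposition}
\label{prop:sqrt}
The parameter of an avoiding system satisfies $L > 10^{-6}\sqrt{n}$.
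\end{proposition}

\begin{proof}
  Let $S$ be the map of Lemma~\ref{lem:torus} and define
\[
\beta_i(w) = |S'(w)e_i - e_i| + \one_{\RR^n \setminus C_i}(S(w)).
\]
For a positive definite matrix $D$ with eigenvalues $\lambda_k$ we
have, by \eqref{eq:isotropy} and \eqref{eq:phi},
\[
\sum_i p_i |De_i - e_i| \leq \Big(\frac{2}{n} \sum_{k} (\lambda_k - 1)^2\Big)^{1/2}
\leq \sqrt{\frac{2}{n}} \left(2\sqrt{\Phi(D)} + 4\Phi(D)\right).
\]
Since $\int_\TT \Phi(S') \leq L$, it follows that
\[
\sum_i p_i \int_\TT \beta_i \leq 3\sqrt{\frac{L}{n}} + \frac{6L}{\sqrt{n}} + \frac{6L}{n}.
\]
If $L \leq 10^{-6}\sqrt{n}$, then this is less than $1/144$. By
averaging we then find $i$ and $w$ with
$\int_0^3 \beta_i(w + te_i) \, dt < 1/48$. Lemma~\ref{lem:path},
applied to $c(t) = S(w + te_i)$, contradicts
Definition~\ref{def:system}~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
  We bring $K$ into good position. Since $\alpha(K) \leq 1/2$,
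  Proposition~\ref{prop:transfer} and Proposition~\ref{prop:sqrt} give
\[
3 \log(1/\alpha(K)) \geq \log(3/\alpha(K)) > 10^{-6}\sqrt{n}. \qedhere
\]
\end{proof}

\section{Almost exponential lower bounds}
\label{sec:gaussian}

The argument of Section~\ref{sec:paths} stops at $\sqrt{n}$ because it
pays for the full length of the excursions of the path outside $C_i$,
even when they are almost parallel to the cap. In this section we only
pay for the flux through the cap. The result depends on
\[
\ell = \EE\|G\| \geq \EE|G \cdot e_1| = \sqrt{2/\pi} > 3/4.
\]

\begin{proposition}
\label{prop:gaussian}
The parameter of an avoiding system satisfies
$L \geq 10^{-9} n/\ell^4$.
\end{proposition}

We fix an avoiding system and prove the proposition in three steps.

\subsection{Localization}

Let $\sigma = 1/(272\ell)$. For $b \in \RR^n$ define
\[
\bar\rho(b) = \EE \rho(b + \sigma G)
\quad \text{and} \quad
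d\nu_b(v) = \frac{\rho(b + \sigma v)}{\bar\rho(b)} \, d\gamma(v).
\]
Let $S_b$ be the map of Lemma~\ref{lem:gauss} for the probability
measure $\nu_b$. It is periodic in $b$, and $S_b(w)$ and $S_b'(w)$ are
jointly measurable in $(b,w)$ by the stability of optimal maps
\cite[Corollary 5.23]{Villani}.

Now let $b$ be a random point of a fundamental domain of $\TT$ with
density $\bar\rho$, independent of $G$, and set
\[
V = S_b(G), \quad D = S_b'(G), \quad X = b + \sigma V.
\]
The pair $(b,V)$ has distribution
$\rho(b + \sigma v)\, db \, d\gamma(v)$. So $V$ is a standard Gaussian
vector and the image of $X$ in $\TT$ has density $\rho$. By
Lemma~\ref{lem:gauss},
\begin{equation}
\label{eq:budget}
\EE\left[\tfrac{1}{2}|V - G|^2 + \Phi(D)\right]
= \int_\TT \rho \log \rho - \int_\TT \bar\rho \log \bar\rho \leq L.
\end{equation}

Let $\pi$ be the spectral projection of $D$ for the eigenvalues
outside $[1/2,2]$. Then $\tr((I+D)\pi) \leq 10\Phi(D)$ by
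\eqref{eq:phi}. Using \eqref{eq:isotropy}, \eqref{eq:budget}, and
Definition~\ref{def:system}~(2) we find an index $i$ so that $e = e_i$
and $C = C_i$ satisfy
\begin{equation}
\label{eq:epsilon}
\varepsilon := \EE\left[((V - G) \cdot e)^2 + e \cdot (I + D)\pi e\right] + \PP[X \notin C]
\leq \frac{26L}{n}.
\end{equation}
The norm is $1$-Lipschitz, so Gaussian concentration \cite{Ledoux}
gives
\begin{equation}
\label{eq:tail}
\eta := \PP[\|\sigma V\| > 1/16] = \PP[\|G\| > 17\ell] \leq \exp(-128\ell^2).
\end{equation}
We also note that
$\partial_e \bar\rho(b) = \sigma^{-1} \bar\rho(b)\, \EE[(V - G) \cdot e
\mid b]$, and hence
\begin{equation}
\label{eq:shift}
\int_\TT |\partial_e \bar\rho| \leq \sqrt{\varepsilon}/\sigma.
\end{equation}

By Lemma~\ref{lem:cap} the function $h_e$ does not take the value $1$
on the compact set $(C - C) \cap T_e$. Choose $0 < \tau < 1/16$ so
that $|h_e - 1| \geq 2\tau$ on this set. Mollifying $h_e$ gives a
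smooth convex function $h$ with $|h - h_e| \leq \tau$ whose gradient
takes values in $\mathcal{N}_e$. Let $\theta$ be a smooth
nondecreasing function which equals $0$ on $(-\infty,1-\tau]$ and $1$
on $[1+\tau,\infty)$, and set
\[
\Theta = \theta \circ h \quad \text{and} \quad \vartheta = \theta' \circ h \geq 0.
\]
Then $\nabla\Theta = \vartheta \nabla h$, and
\begin{equation}
\label{eq:vanishing}
\vartheta = 0 \quad \text{on} \quad (C - C) \cap T_e.
\end{equation}

\subsection{Two consequences of convexity}

The function $\vartheta$ approximates a measure on the level set
$\{h = 1\}$, and it can be arbitrarily large. The point of the next
two lemmas is that their bounds do not depend on $\tau$. We set
$\Lambda = \ell/\sigma = 272\ell^2$.

\begin{lemma}
\label{lem:convexity}
Let $S$ be one of the maps $S_b$, let $z_0 \in \RR^n$, and let
$z(w) = z_0 \pm \sigma S(w)$, with either sign. Then,
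\[
\int \vartheta(z(w)) \; \nabla h(z(w)) \cdot S'(w) \nabla h(z(w)) \, d\gamma(w) \leq \Lambda.
\]
\end{lemma}

\begin{proof}
  The vector field $\xi(w) = \pm(\Theta \nabla h)(z(w))$ takes values
  in $K^\circ$. Since $S'$ and the Hessian $\nabla^2 h$ are positive
  semidefinite,
\[
\dive \xi = \sigma \vartheta \, \nabla h \cdot S' \nabla h + \sigma \Theta \tr(S' \nabla^2 h)
\geq \sigma \vartheta \, \nabla h \cdot S' \nabla h \geq 0.
\]
By \eqref{eq:parts} the mean of $\dive \xi$ equals
$\EE\, G \cdot \xi(G)$, which is at most $\EE\|G\| = \ell$.
\end{proof}

Call a pair $(b,w)$ \emph{regular} if for $G = w$ we have
\[
X \in C, \quad \|\sigma V\| \leq 1/16, \quad \text{and} \quad |\pi e| \leq 1/4.
\]
This makes sense for all $b \in \RR^n$. Let $\kappa_b$ be the measure
obtained by restricting $\gamma$ to those $w$ for which $(b,w)$ is
regular and then applying the map $w \mapsto b + \sigma S_b(w)$. Its
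total mass $m(b)$ is periodic in $b$ and at most $1$. By Markov's
inequality and \eqref{eq:epsilon},
\begin{equation}
\label{eq:mass}
\EE\, m(b) \geq 1 - 16\varepsilon - \eta.
\end{equation}

\begin{lemma}
\label{lem:regular}
For all $b, x \in \RR^n$ we have
$\int \vartheta(x - y) \, d\kappa_b(y) \leq 8\Lambda$.
\end{lemma}

\begin{proof}
  For a regular pair and for $u \in \mathcal{N}_e$ we have
  $|u - \pi u| \geq u \cdot e - u \cdot \pi e \geq 1/2$, and so
  $u \cdot Du \geq \frac{1}{2}|u - \pi u|^2 \geq 1/8$. Now apply
  Lemma~\ref{lem:convexity} with $z(w) = x - b - \sigma S_b(w)$.
\end{proof}

\subsection{The flux through the cap}

\begin{proof}[Proof of Proposition~\ref{prop:gaussian}]
For $0 \leq r \leq 2$ consider
\[
\Psi(r) = \EE \int \Theta(X - y) \, d\kappa_{b - re}(y).
\]
If $\|\sigma V\| \leq 1/16$, then in this integral $X - y = re + v$
with $\|v\| \leq 1/8$. In this case, by Lemma~\ref{lem:cap}, the
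integrand equals $0$ for $r = 0$ and it equals $1$ for $r = 2$. So
$\Psi(0) \leq \eta$ and $\Psi(2) \geq \EE\, m(b - 2e) - \eta$.
Together with \eqref{eq:shift} and \eqref{eq:mass} this gives
\begin{equation}
\label{eq:increase}
\Psi(2) - \Psi(0) \geq 1 - 16\varepsilon - 3\eta - 2\sqrt{\varepsilon}/\sigma.
\end{equation}

Now we bound the derivative of $\Psi$. Let $g$ be the density of
$\sigma G$. Substituting $b' = b - re$ we have
\[
\Psi(r) = \int_\TT \int \int_{\RR^n} \Theta(x - y) \rho(x) g(x - b' - re) \, dx \, d\kappa_{b'}(y) \, db',
\]
where only $g$ depends on $r$. Hence,
\[
\Psi'(r) = \frac{1}{\sigma} \, \EE \int (V \cdot e) \, \Theta(X - y) \, d\kappa_{b - re}(y).
\]
Replacing $V \cdot e$ by $G \cdot e$ changes the right hand side by at
most $\sqrt{\varepsilon}/\sigma$. After this we integrate by parts in
$G$, for fixed $b$ and $y$. This is allowed because $\Theta$ and
$\nabla\Theta$ are bounded and $\tr D$ is integrable. We get
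\[
\Psi'(r) \leq \frac{\sqrt{\varepsilon}}{\sigma}
+ \EE \int \vartheta \; \nabla h \cdot De \; d\kappa_{b - re}(y),
\]
where $\vartheta$ and $\nabla h$ are evaluated at $X - y$.

Let $\mathcal{B}$ be the event that $X \notin C$ or
$\|\sigma V\| > 1/16$. Outside $\mathcal{B}$ we have
$X - y \in (C - C) \cap T_e$, so the integrand vanishes by
\eqref{eq:vanishing}. By the Cauchy--Schwarz inequality the last
expectation is therefore at most
\[
\left(\EE \int \vartheta \; \nabla h \cdot D \nabla h \; d\kappa_{b - re}\right)^{1/2}
\left(\EE \Big[ \one_{\mathcal{B}} \; e \cdot De \int \vartheta \, d\kappa_{b - re} \Big] \right)^{1/2}.
\]
The first factor is at most $\sqrt{\Lambda}$ by
Lemma~\ref{lem:convexity}, applied for fixed $b$ and $y$. For the
second factor we use Lemma~\ref{lem:regular} and
\[
\EE[\one_{\mathcal{B}} \; e \cdot De] \leq 2\PP[\mathcal{B}] + \EE[e \cdot D \pi e]
\leq 2(\varepsilon + \eta).
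\]
So, with $s = \sqrt{\varepsilon + \eta}$, we have
$\Psi'(r) \leq s/\sigma + 4\Lambda s$. Comparing with
\eqref{eq:increase} yields
\[
1 \leq 16s^2 + 4s/\sigma + 8\Lambda s = 16s^2 + 1088\ell s + 2176\ell^2 s.
\]
Since $\ell > 3/4$, this forces $s > 1/(4000\ell^2)$. By
\eqref{eq:tail} we have $\eta \leq \frac{1}{2}(4000\ell^2)^{-2}$, and
thus $\varepsilon \geq \frac{1}{2}(4000\ell^2)^{-2}$. The proposition
now follows from \eqref{eq:epsilon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
  We bring $K$ into the position of Lemma~\ref{lem:position}, where
  $\ell^4 \leq 64 d^4 \log^2 N$. Let $\delta = m_1(K)$, or
  $\delta = \alpha(K)$ if $K$ is a polytope. By
  Lemma~\ref{lem:measurable}, respectively
  Proposition~\ref{prop:transfer}, there is an avoiding system with
  parameter $\log(3/\delta)$. Since $\delta \leq 1/2$,
  Proposition~\ref{prop:gaussian} gives
\[
3\log(1/\delta) \geq \log(3/\delta) \geq \frac{10^{-9}\, n}{64 d^4 \log^2 N}. \qedhere
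\]
\end{proof}

\end{document}
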